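\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=23cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bt}{\boldsymbol{t}}
\newtheorem{teh}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}

\title{On the Whitham hierarchy at collisions:\\ dressing on nodal curves, Kleinian singularities\\ and the $\tau$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correspondence between the universal Whitham hierarchy and factorizations of canonical transformations is extended to the points where punctures collide or the spectral curve acquires nodes. There the symplectic plane must be replaced by a surface with Kleinian singularities $uu'=s^\kappa$. We work in any genus, with nodal curves in which no node cuts off a part without punctures. We prove that the string equations have a unique convergent local solution for arbitrary data, and that every solution on a family of such curves can be undressed to unique data. Nodes occur only on hyperplanes $s=0$ of the space of times, where $\log\tau$ has the singularity $\frac{\kappa}{2}s^2\log s$. In genus zero no nodal family has to be assumed: we classify all singularities, along analytic sets, of single-valued solutions whose Lax functions stay univalent on fixed disks. They are labelled by nested families of sets of punctures with positive integer weights. All labels occur, and weights larger than one cannot be obtained from string equations in the plane.
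\end{abstract}

\section{Introduction}

The universal Whitham hierarchy of Krichever \cite{krichever} governs the deformations of a Riemann surface with punctures and local parameters. Its simplest instances are the dispersionless KP and Toda hierarchies \cite{tt}, and its solutions describe conformal maps \cite{wz} and planar limits of matrix models \cite{amm}.

Ma\~nas, Medina and Mart\'{\i}nez Alonso \cite{mmm} showed in genus zero that a factorization of canonical transformations yields a solution together with its string equations, and that every solution can be formally undressed; see also \cite{mmm2}. They assume that the factorization exists, and each puncture stays in its own disk. Takasaki, Takebe and Teo \cite{ttt} solved the string equations by period maps when the data have non-degenerate generating functions. In arbitrary genus Mo \cite{mo}, building on \cite{dmt}, identified solutions with families of smooth curves in a complex surface carrying a 2-form. Deformations of smooth curves in symplectic surfaces are also studied in \cite{ks} and \cite{cnst}.

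These correspondences concern smooth curves with distinct punctures. The equations become singular when two punctures meet, when the residue of a Lax function vanishes, or when a handle is pinched. Such points have been studied for particular solutions. Examples are the conformal map solution at zero area \cite{kkn}, the formal symmetric solutions of the Toda hierarchy \cite{nz}, changes in the number of cuts of a matrix model \cite{amm}, and nodal sinh-Gordon curves \cite{ogilvie}. The closest general statement known to us is a theorem of Hwang and Oguiso \cite{ho}. It says that, at a general point of the discriminant, the period matrix of a principally polarized stable Lagrangian fibration is a Hessian plus an integer multiple of the logarithm of an action variable.

Our aim is to prove the dressing and undressing theorems, including existence, across these degenerations. In genus zero the outcome is easy to state. Let $q_i$ and $v_i$ be the pole and the residue of the $i$-th Lax function. Suppose that a solution is single-valued off an analytic set through $\bt=0$, and that the inverse Lax functions are univalent, with disjoint images, on a fixed disk. Then, up to non-vanishing holomorphic factors,
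\[
v_i=\prod_{I\ni i}s_I^{\kappa_I},\qquad q_i-q_j=\prod_{I\ni i,j}s_I^{\kappa_I},\qquad s_I:=\sum_{i\in I}t_{i0},
\]
where $I$ runs over a nested family of sets and the $\kappa_I$ are positive integers. The solution comes from string equations in a surface with one point $uu'=s^{\kappa_I}$ for each $I$, and every such surface gives a solution.

For smooth curves our Theorems \ref{dressing} and \ref{undressing} are essentially Mo's correspondence, and we borrow from \cite{dmt,mo} the idea of dividing by the kernel of the Whitham 2-form. Theorem \ref{log} is an analogue of the formula of \cite{ho} for punctured curves with any number of nodes. To our knowledge the correspondence at nodal curves and the classification of Theorem \ref{collisions} are new. All results are local in time and involve an arbitrary finite number of flows. In positive genus we assume that a nodal limit exists and that no node cuts off a part without punctures. Gradient catastrophes, where the solution branches, are not classified here.

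The paper is arranged in this way. In \S 2 we write the hierarchy and its $\tau$-function on a family of nodal curves, and in \S 3 we define the data and their string equations. In \S 4 we solve these equations, locate the nodes, undress an arbitrary solution and describe dressings that change the genus. Section 5 contains the classification in genus zero and two explicit examples. The Appendix states the result from deformation theory that we use.

\section{The Whitham hierarchy on nodal curves}

\subsection{Normalized differentials}

As in \cite{mmm}, the index $\mu$ takes the values $0,\dots,M$, while $i,j,l\in\s:=\{1,\dots,M\}$. Fix $N\geq1$ and a genus $g\geq 0$. The times $\bt=(t_A)$ are
\[
t_{\mu n}\quad(1\leq n\leq N),\qquad t_{i0},\qquad t_k\quad(1\leq k\leq g),
\]
so their number is $d=(N+1)(M+1)+g-1$. We put
\[
x:=t_{01},\qquad t_{00}:=-\sum_it_{i0},\qquad T_\mu(z):=t_{\mu0}\log z+\sum_{n=1}^Nt_{\mu n}z^n.
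\]
The hierarchy is autonomous, so we move the point under study to $\bt=0$. We denote by $\T\subset\C^d$ a polydisk around it, which is shrunk whenever necessary.

Let $C$ be a connected compact curve of arithmetic genus $g$ with at most nodes. It carries distinct smooth points $q_\mu$, the punctures, with local parameters $w_\mu=1/z_\mu$. We always assume that $C$ is \emph{admissible}: every node that disconnects $C$ has punctures on both sides. Smooth curves are admissible. Let $K_C$ be the dualizing sheaf, whose sections may have simple poles with opposite residues on the two branches of a node, and let
\[
\Theta(C):=H^0\Big(C,K_C\big((N+1)\textstyle\sum_\mu q_\mu\big)\Big).
\]
Choose one branch at each node $e$, and a spanning tree of the dual graph of $C$. As cycles $a_1,\dots,a_g$ we take $a$-cycles of the normalized components, together with a small circle on the chosen branch of each node outside the tree.

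\begin{lem}\label{diff}
\begin{enumerate}
\item For each $\xi\in\C^d$ there is a unique $\theta_\xi\in\Theta(C)$ such that $\theta_\xi-\d(\partial_\xi T_\mu)(z_\mu)$ is holomorphic at $q_\mu$ for all $\mu$ and $\oint_{a_k}\theta_\xi=2\pi\I\,\xi_k$ for all $k$.
\item The residue $s_e(\xi)$ of $\theta_\xi$ on the chosen branch of $e$ defines a non-zero linear function $s_e$ of the times. It is an integer combination of the $t_{i0}$ and the $t_k$.
\item The $\theta_\xi$ have no common zero at a smooth point other than a puncture.
\end{enumerate}
\end{lem}
\begin{proof}
The residues at the nodes outside the tree are among the $\xi_k$. Applying the residue theorem to the components, starting from the leaves of the tree, we express the other residues as integer combinations of the $\xi_k$ and $\xi_{i0}$. Thus a differential with $\xi=0$ is holomorphic on each normalized component and has zero $a$-periods, so it vanishes. Riemann--Roch gives $\dim\Theta(C)=d$, which proves 1.

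By admissibility, the edge $e$ lies on a cycle of the dual graph or on a path that joins two punctures. Differentials of the third kind along this cycle or path give an element of $\Theta(C)$ with residue $\pm1$ at $e$. This proves 2.

Let $c$ be a common zero, lying on the component $C'$. By Riemann--Roch there is a function $f\neq0$ on $C$ with at most a simple pole at $c$ and with multiple zeros at all punctures. It is constant on the other components, and it has degree one on the normalization of $C'$. Hence $C'$ has no puncture, and each connected piece of the rest of $C$ meets $C'$ in a single node. Each such piece contains a puncture, so $f=0$ on it, and therefore there is exactly one piece. Its node cuts off $C'$, which contradicts admissibility.
\end{proof}

A \emph{family} is a proper flat map $\pi:\mathcal C\to\T$ with fibres $C_{\bt}$ and $C_0=C$, together with extensions of the $w_\mu$ to disjoint open sets $D_\mu\cong\{|w_\mu|<\text{const}\}\times\T$. Near the node $e$ the space $\mathcal C$ is a \emph{neck}
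\[
uu'=\epsilon_e(\bt),\qquad \epsilon_e(0)=0,
\]
where $u$ is the coordinate on the chosen branch \cite[Ch.~X]{acg}. Since $\dim\Theta(C_{\bt})$ is constant, the normalized differentials $\theta_\xi$ extend holomorphically over $\T$. We write $\theta_A:=\theta_{\partial_A}$. The argument of Lemma \ref{diff} shows that the period of $\theta_A$ around the neck is $2\pi\I\, s_e(\partial_A)$ for all $\bt$. Expanding in powers of $u$ and $u'$ we obtain, along the fibres,
\begin{equation}\label{neck}
\theta_A=s_e(\partial_A)\frac{\d u}{u}+\d h_A,\qquad h_A(u,u',\bt)\ \text{holomorphic}.
\end{equation}

\subsection{The hierarchy}

Let $\T^\times\subset\T$ be the set where the fibres are smooth.

\begin{defi}
A family is a \emph{nodal solution} if $\T^\times\neq\emptyset$ and there is a closed holomorphic 2-form $\omega$ on $\pi^{-1}(\T^\times)$, with the punctures removed, such that
\begin{align}
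\omega(\cdot,\tilde\xi)|_{C_{\bt}}&=\theta_\xi\quad\text{for every local lift $\tilde\xi$ of $\xi\in\C^d$},\label{W1}\\
\omega\wedge\d z_\mu&=0\quad\text{on } D_\mu.\label{W2}
\end{align}
\end{defi}

Nothing is required of $\omega$ near the singular fibres. Condition \eqref{W2} gives $\omega\wedge\omega=0$ on $D_\mu$, and hence everywhere. Let $\Omega_A$ be local primitives of the $\theta_A$. By \eqref{W1} and closedness,
\begin{equation}\label{local}
\omega=\sum_A\d\Omega_A\wedge\d t_A+\pi^*\sigma,
\end{equation}
with $\sigma$ a closed 2-form on $\T^\times$. Locally $\sigma$ can be absorbed into the constants of integration, and then $\omega\wedge\omega=0$ is Krichever's form of the hierarchy.

In genus zero take the coordinate $p$ of the smooth fibres in which
\[
z_0=p+O(p^{-1}),\qquad z_i=\frac{v_i}{p-q_i}+O(1).
\]
Take the primitives used in \cite{mmm}: $\Omega_{0n}$ is the polynomial part of $z_0^n$, $\Omega_{in}$ is the polar part of $z_i^n$, and $\Omega_{i0}=-\log(p-q_i)$. Since $\Omega_A=\partial_AT_0(z_0)+O(z_0^{-1})$, condition \eqref{W2} at $q_0=\infty$ forces $\sigma=0$. The $\d p\wedge\d x\wedge\d t_A$ components of \eqref{W2} are the Lax equations
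\begin{equation}\label{lax}
\partial_Az_\mu=\{\Omega_A,z_\mu\},\qquad \{f,h\}=f_ph_x-f_xh_p.
\end{equation}
Conversely, \eqref{lax} implies the zero-curvature equations \cite{krichever}. These say that the fields $\partial_A-\{\Omega_A,\cdot\}$ span the kernel of $\sum\d\Omega_A\wedge\d t_A$, and \eqref{W2} follows. Thus over $\T^\times$ we have the hierarchy of \cite{mmm}, with convergent Lax functions.

In any genus, write $\theta_A=f_A(z_\mu,\bt)\,\d z_\mu$ on $D_\mu$. Then $\omega=\d z_\mu\wedge\sum f_A\d t_A$, and $\d\omega=0$ gives a unique Orlov--Schulman function $m_\mu$ with
\begin{equation}\label{orlov}
\omega=\d z_\mu\wedge\d m_\mu,\qquad m_\mu=T_\mu'(z_\mu)+O(z_\mu^{-2}),\qquad m_\mu|_{\bt=0}=0.
\end{equation}
It is holomorphic over the whole of $\T$. Other normalizations differ from this one by a function of $z_\mu$ alone.

\subsection{The $\tau$-function}

On a smooth fibre let $\beta_k$ be a cycle that crosses $a_k$ once, from right to left, and crosses no other $a$-cycle. Let $\beta_{i0}$ be a path from $q_i$ to $q_0$ that crosses none. Following \cite{krichever}, set
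\begin{equation}\label{hessian}
F_{\mu n,B}:=\frac1{2\pi\I}\oint z_\mu^n\theta_B\quad(n\geq1),\qquad
F_{k,B}:=\oint_{\beta_k}\theta_B,\qquad F_{i0,B}:=\int_{\beta_{i0}}\theta_B.
\end{equation}
The first contour is a large positive circle in the $z_\mu$-plane. The last integral is regularized by dropping positive powers and logarithms of $z_i$ and $z_0$ at the end points.

Each form $\sum_BF_{AB}\d t_B$ is closed. Indeed, the contributions of the disks are differentials of integrals of $m_\mu$. The rest is the integral of the closed form $\omega$ over a cycle, or over a path whose ends move on hypersurfaces $z_\mu=\text{const}$, where $\omega$ restricts to zero. By the Riemann bilinear relations $F_{AB}-F_{BA}$ is constant. Hence, up to constants, $F_{AB}$ is the Hessian of a locally defined function $\log\tau$. Its quadratic ambiguity plays no role below. In genus zero
\begin{equation}\label{logs}
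F_{i0,i0}=\log v_i,\qquad F_{i0,j0}=\log(q_i-q_j)\quad(i\neq j).
\end{equation}

\section{The factorization problem}

\subsection{Twistor data}

Our local models are the plane $Y_0:=\C^2$, with $\omega_0:=\d u\wedge\d s$, and the surfaces
\[
Y_\kappa:=\{(u,u',s)\in\C^3:uu'=s^\kappa\},\qquad \omega_\kappa:=\frac{\d u}{u}\wedge\d s,\qquad\kappa\geq1.
\]
The surface $Y_1$ is a plane, with $\omega_1=\d u\wedge\d u'$. For $\kappa\geq2$ the origin is a Kleinian singularity of type $A_{\kappa-1}$, and $\omega_\kappa$ is symplectic elsewhere. For $\kappa\geq1$ the curve $s=0$ has a node, and the Poisson bracket is
\begin{equation}\label{bracket}
\{u,s\}=u,\qquad\{u',s\}=-u',\qquad\{u,u'\}=\kappa s^{\kappa-1}.
\end{equation}
These formulae define a bracket on $\C^3$ with Casimir $uu'-s^\kappa$. Therefore holomorphic Hamiltonians have local flows on $Y_\kappa$, also at the origin.

\begin{defi}
A \emph{twistor datum} is a germ of a complex surface $X$ along an admissible curve $C\subset X$, with a symplectic form $\omega_X$ on its smooth part, subject to the following conditions.
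\begin{enumerate}
\item Near each point of $C$ the triple $(X,\omega_X,C)$ is isomorphic to $(Y_\kappa,\omega_\kappa,\{s=0\})$ near the origin. Here $\kappa=0$ at smooth points of $C$, and $\kappa=\kappa_e\geq1$ at the node $e$.
\item At each puncture a chart $(w_\mu,\eta_\mu)$ is given, in which $\omega_X=\d w_\mu\wedge\d\eta_\mu$ and $C=\{\eta_\mu=0\}$.
\end{enumerate}
\end{defi}

Thus a datum is a finite collection of canonical transformations between pieces of the models. They need not be close to the identity.

\subsection{String equations}

Let $\phi_\mu(z,m)$ be the point of $X$ with coordinates $w_\mu=1/z$ and $\eta_\mu=-z^2m$. Then $\phi_\mu^*\omega_X=\d z\wedge\d m$. Near $a_k$ choose a 1-form $\alpha_k$ with $\d\alpha_k=-\omega_X$ and $\oint_{a_k}\alpha_k=0$.

The unknowns are a family $\mathcal C$ with $C_0=C$, functions $m_\mu=T'_\mu(z_\mu)+O(z_\mu^{-2})$ holomorphic on the punctured disks $D_\mu$, and a holomorphic map $\Phi$ into $X$. The map $\Phi$ is defined on $\mathcal C$ minus smaller closed disks around the punctures, and for $\bt=0$ it is the inclusion. The \emph{string equations} are
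\begin{equation}\label{string}
\phi_\mu(z_\mu,m_\mu)=\Phi\quad\text{on the common annuli},\qquad \oint_{a_k}\Phi^*\alpha_k=2\pi\I\,t_k.
\end{equation}

Suppose that $C$ is a sphere and that $X$ has global Darboux functions $(P,Q)$ away from the punctures. Then $\phi_\mu=(P_\mu,Q_\mu)$, and \eqref{string} are the string equations of \cite{mmm}. Read as an identity between canonical transformations of the variables $(p,x)$, they are the factorization problem of that paper, with the $\phi_\mu$ as initial conditions.

\section{Dressing methods on nodal curves}

\subsection{From the string equations to the hierarchy}

\begin{teh}\label{dressing}
For every twistor datum the string equations \eqref{string} have a unique germ of solution at $\bt=0$. Moreover:
\begin{enumerate}
\item The family $\mathcal C$ is a nodal solution, with $\omega=\Phi^*\omega_X=\d z_\mu\wedge\d m_\mu$.
\item Let $L$ be a line through $0$ on which $s_e\neq0$. Near the node $e$, the map $\Phi$ is an isomorphism of $\pi^{-1}(L)$ onto an open set of $X$. The function $\epsilon_e|_L$ vanishes to order exactly $\kappa_e$.
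\end{enumerate}
\end{teh}
\begin{proof}
We argue in four steps.

\emph{Step 1: the times deform $X$.} Let $B$ be a small polydisk with coordinates $t_{\mu n}$, $0\leq n\leq N$. For the moment $t_{00}$ is an independent variable. Choose $\rho$ and $\delta$ so that the charts at the punctures contain disjoint closed bidisks $|w_\mu|\leq2\rho$, $|\eta_\mu|\leq\delta$. Delete from $X$ the compact sets $\{|w_\mu|\leq2\rho,|\eta_\mu|=\delta\}$, so that $E_\mu:=\{|w_\mu|\leq\rho,|\eta_\mu|<\delta\}$ becomes closed. Let $\chi(w)$ be a smooth function that vanishes near $0$ and equals $1$ for $|w|\geq\rho$.

On $\mathcal X:=X\times B$ keep the product complex structure outside the sets $E_\mu\times B$. For $|w_\mu|<2\rho$, $|\eta_\mu|<\delta$ take as holomorphic coordinates $w_\mu$, the times and
\[
\hat\eta_\mu:=\eta_\mu+\chi(w_\mu)\,z_\mu^2\,T'_\mu(z_\mu).
\]
The two structures agree where both are defined. We get a flat family $\mathcal X\to B$ of Hausdorff surfaces with central fibre $X$.

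Near $q_\mu$, a flat deformation of $C$ in the fibres of $\mathcal X$ is a graph $\hat\eta_\mu=\hat\eta_\mu(w_\mu)$. Put $m_\mu:=T'_\mu(z_\mu)-z_\mu^{-2}\hat\eta_\mu$. For $|w_\mu|>\rho$ we have $\eta_\mu=-z_\mu^2m_\mu$, which is the first equation in \eqref{string}. Conversely, a solution of that equation defines a map from $\mathcal C$ into the fibres of $\mathcal X$. This map embeds $C$, and hence also the nearby fibres. So the first equation describes exactly the deformations of $C$ in $\mathcal X$. Let $\mathcal D\to B$ be the base of the universal one; see the Appendix.

\emph{Step 2: $\mathcal D$ is smooth.} The curve $C$ is a Cartier divisor, with local equation $s=0$. To a first order deformation $s=\varepsilon h$ we attach the differential $h\,\d u$ on $Y_0$, and $h\,\d u/u$ on $Y_\kappa$. On the smooth part of $C$ this is the contraction of $\omega_X$ with the normal vector, so it does not depend on the chart. Since $\d u/u$ generates $K_C$ at a node, the normal bundle of $C$ is $K_C$. It has $h^0=g$ and $h^1=1$, and \eqref{dim} gives
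\[
\dim\mathcal D\geq\dim B+g-1=d.
\]
A tangent vector to $\mathcal D$ at the origin consists of variations $\dot T_\mu$, a section $\theta$ of $K_C$ outside the $E_\mu$, and holomorphic functions $\dot{\hat\eta}_\mu(w_\mu)$ on the disks. On the annuli they must satisfy
\[
\theta=\dot{\hat\eta}_\mu\,\d w_\mu+\d\dot T_\mu(z_\mu).
\]
Hence the Zariski tangent space is $\Theta(C)$, which has dimension $d$. Therefore $\mathcal D$ is smooth of dimension $d$.

\emph{Step 3: the times are coordinates.} On the universal curve the forms $\Phi^*\omega_X$ and $\d z_\mu\wedge\d m_\mu$ agree on the annuli, so they define a closed form $\omega$. Define functions $t_k$ on $\mathcal D$ by the second equation in \eqref{string}. Then $2\pi\I\,\d t_k(\xi)=\oint_{a_k}\omega(\cdot,\tilde\xi)$. Thus the differential of $\bt=(t_A)$ at the origin sends $\theta\in\Theta(C)$ to its principal parts and its $a$-periods. It is bijective by Lemma \ref{diff}, so $\bt$ identifies $\mathcal D$ with $\T$.

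\emph{Step 4: the nodes open.} Let $L=\{\lambda\xi\}$ with $s_e(\xi)\neq0$. Near the node, $\pi^{-1}(L)$ is a hypersurface $s=\lambda h$ in $Y_{\kappa_e}\times L$. By Step 2, $h(0)=\pm s_e(\xi)\neq0$. The equation can then be solved for $\lambda$, so $\Phi$ maps $\pi^{-1}(L)$ isomorphically onto a neighbourhood of the origin in $Y_{\kappa_e}$. The same surface is given by $uu'=\epsilon_e(\lambda\xi)$, and its analytic type determines the order of $\epsilon_e|_L$. This proves 2, and in particular $\T^\times\neq\emptyset$.

On a smooth fibre, $\omega(\cdot,\tilde\xi)$ is a meromorphic differential with principal parts $\d(\partial_\xi T_\mu)$ and $a$-periods $2\pi\I\,\xi_k$. The residue theorem gives $\sum_\mu\d t_{\mu0}=0$, so $t_{00}$ has the required value. Thus \eqref{string} and \eqref{W1} hold, and \eqref{W2} is clear. Uniqueness follows from the universal property of $\mathcal D$.
\end{proof}

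\subsection{On the position of the nodes and the singularities of $\tau$}

We now start from an arbitrary nodal solution. The proof below treats the dual graph as an electrical network, a device used in \cite{gkn} for limits of real-normalized differentials.

\begin{teh}\label{log}
For every nodal solution there are integers $\kappa_e\geq1$ such that
\begin{equation}\label{eps}
\epsilon_e=s_e^{\kappa_e}\cdot(\text{unit}),\qquad
\log\tau=\sum_e\frac{\kappa_e}{2}\,s_e^2\log s_e+(\text{holomorphic on }\T).
\end{equation}
The form $\sigma$ in \eqref{local} is holomorphic on $\T$. This holds near any smooth point of $C$ other than a puncture, with holomorphic $\Omega_A$, and on any neck, with $\Omega_A=s_e(\partial_A)\log u+h_A$.
\end{teh}
\begin{proof}
We consider the forms $\sigma$ modulo forms holomorphic at $\bt=0$. Overlapping charts at smooth points give the same class, so there is one class $\sigma_c$ for each component $c$ of $C$. By \eqref{orlov}, $\sigma_c=0$ if $c$ contains a puncture.

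Let the $u$-branch of $e$ lie on $c$ and the $u'$-branch on $c'$. The class of the neck is $\sigma_c$. Since $\d u/u=\d\log\epsilon_e-\d u'/u'$, we have
\begin{equation}\label{jump}
\sigma_{c'}-\sigma_c=\d\log\epsilon_e\wedge\d s_e.
\end{equation}
As $C$ is connected, every $\sigma_c$ is a sum of such logarithmic terms.

Let $H$ be an irreducible component of the germ $\{\prod_e\epsilon_e=0\}$, and let $k_e\geq0$ be the order of $\epsilon_e$ along $H$. Take a vector $\xi$ tangent to $H$ at a general point. Let $U_c$ be the value on $\xi$ of the residue of $\sigma_c$ along $H$. Then \eqref{jump} gives $U_{c'}-U_c=k_es_e(\xi)$, and so
\[
\sum_ek_e|s_e(\xi)|^2=\sum_e(U_{c'}-U_c)\,\overline{s_e(\xi)}=-\sum_cU_c\,\overline{J_c}.
\]
Here $J_c$ is the sum of the residues of $\theta_\xi$ at the branches of nodes that lie on $c$. If $c$ has a puncture then $U_c=0$. If it has none then $J_c=0$, by the residue theorem. Hence $s_e(\xi)=0$ whenever $k_e>0$.

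For such $e$ the function $s_e$ is constant on $H$, so $H$ is the hyperplane $s_e=0$. This gives the first formula in \eqref{eps}. The right-hand side of \eqref{jump} is now holomorphic, so all the $\sigma_c$ vanish.

It remains to evaluate \eqref{hessian}. For $A=(\mu,n)$ with $n\geq1$, the function $F_{AB}$ is holomorphic and $s_e(\partial_A)=0$. For the other $A$, the path $\beta_A$ crosses the neck $e$ from the $u$-side to the $u'$-side $s_e(\partial_A)$ times, counted with sign. To see this, note that the number of right to left crossings of a loop by $\beta_A$ equals $\frac1{2\pi\I}\oint\theta_A$ when the loop is an $a$-cycle or a circle around a puncture. The core of the neck is homologous to a combination of these loops.

By \eqref{neck}, each crossing contributes $s_e(\partial_B)\log\epsilon_e$ plus a holomorphic function, and the rest of the path contributes a holomorphic function. Thus
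\begin{equation}\label{FAB}
F_{AB}=\sum_e\kappa_e\,s_e(\partial_A)\,s_e(\partial_B)\log s_e+(\text{holomorphic}),
\end{equation}
and two integrations give the second formula.
\end{proof}

\subsection{Undressing nodal solutions}

\begin{teh}\label{undressing}
Every nodal solution solves the string equations of a twistor datum, which is unique up to isomorphism. The integers $\kappa_e$ of the datum are those of \eqref{eps}. Hence Theorem \ref{dressing} gives a bijection between isomorphism classes of twistor data and of germs of nodal solutions.
\end{teh}
\begin{proof}
By a \emph{projection} we mean a holomorphic map $\Phi$ from an open set of $\mathcal C$ to some $Y_\kappa$, with $\Phi^*\omega_\kappa=\omega$, that maps its piece of $C$ isomorphically onto an open piece of $\{s=0\}$.

\emph{Step 1: a normal form.} Let $o$ be a point of $C$ other than a puncture. By Theorem \ref{log} and the Poincar\'e lemma we can absorb $\sigma$ into the $\Omega_A$ by adding functions holomorphic on $\T$. We use linear coordinates $(s,t'_1,\dots,t'_{d-1})$ on $\T$, chosen as follows.

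If $o$ is smooth, Lemma \ref{diff} lets us arrange that $\theta_{\partial_s}(o)\neq0$. We take the primitive $\Omega_s$, minus its value at $o$, as the fibre coordinate $u$, and we put $\kappa=0$.

If $o$ is the node $e$, we take $s=s_e$ and $\kappa=\kappa_e$. After multiplying $u'$ by a unit the neck is $uu'=s^\kappa$, and $\Omega_s=\log u+h_s$. The substitution $(u,u')\mapsto(u\,\mathrm e^{h_s},u'\mathrm e^{-h_s})$ is invertible near the origin, preserves $uu'$ and removes $h_s$.

In both cases a neighbourhood of $o$ becomes an open set of $Y_\kappa\times\C^{d-1}$, with
\[
\omega=\omega_\kappa+\sum_{b=1}^{d-1}\d h_b\wedge\d t'_b,\qquad h_b\text{ holomorphic}.
\]

\emph{Step 2: projections exist.} Put $V_b:=\partial/\partial t'_b-\{h_b,\cdot\}$, with the bracket of $Y_\kappa$. The contraction $\iota_{V_b}\omega$ is a combination of the forms $\d t'$ alone. From $\omega\wedge\omega=0$ we get $\iota_{V_b}\omega\wedge\omega=0$, and the terms containing $\omega_\kappa$ show that $\iota_{V_b}\omega=0$.

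Since $\omega$ is closed, the commutators of the $V_b$ also lie in $\ker\omega$. They are tangent to $Y_\kappa$, on which $\omega$ is non-degenerate, so they vanish. By \eqref{bracket} the $V_b$ have holomorphic flows near $o$, even when $o$ is singular. Let $\Phi$ be the map that follows these commuting flows back to $t'=0$. The form $\omega$ is invariant under the flows and is annihilated by the $V_b$, so $\Phi^*\omega_\kappa=\omega$. On $t'=0$ the map $\Phi$ is the identity. Thus it is a projection.

\emph{Step 3: gluing.} By \eqref{orlov}, the map $(w_\mu,-z_\mu^2m_\mu)$ is a projection on the punctured disk $D_\mu$. We take as its target a full bidisk, with coordinates $(w_\mu,\eta_\mu)$. Cover $C$ by these disks and by finitely many domains from Step 2, so that each node and each puncture lies in only one set.

At a smooth point of $C$ two projections are submersions with the same kernel $\ker\omega$. So they differ by a unique germ of biholomorphism, which is canonical and preserves $\{s=0\}$. By uniqueness these germs patch along the overlaps and satisfy the cocycle condition. After shrinking the targets around the compact curve, they glue to a surface $X\supset C$, which is a twistor datum. The projections glue to a map $\Phi$ that satisfies the first equation in \eqref{string}. The second holds at $\bt=0$, and its differential holds by \eqref{W1}.

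\emph{Step 4: uniqueness.} Suppose that $(X',\Phi')$ gives the same solution. The functions $m_\mu$ are the same, by \eqref{orlov}. Since $\Phi'^*\omega_{X'}=\omega$, the map $\Phi'$ is constant along the $V_b$. Hence $\Phi'=\psi\circ\Phi$, where $\psi:X\to X'$ is symplectic, is the identity on $C$ and matches the charts at the punctures. It is locally invertible at the smooth points of $C$ because it is symplectic. It is locally invertible at the nodes by part 2 of Theorem \ref{dressing}. So it is an isomorphism of germs.
\end{proof}

The datum does not depend on $N$. Therefore a nodal solution for $N=1$ extends, with the same nodes and exponents, to every $N$. The next result shows that the singular models cannot be avoided.

\begin{cor}\label{noplane}
Let $(P_\mu,Q_\mu)$ be time-independent canonical pairs, holomorphic near circles $\{|z|=R,\ m=0\}$. Suppose that a nodal solution satisfies
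\[
P_\mu(z_\mu,m_\mu)=P,\qquad Q_\mu(z_\mu,m_\mu)=Q
\]
over $\T^\times$, with $P$ and $Q$ holomorphic outside the disks $|z_\mu|>R$. Then $\kappa_e=1$ for every node.
\end{cor}
\begin{proof}
By the maximum principle on the fibres, $P$ and $Q$ are bounded. The necks $uu'=s^{\kappa_e}$ are normal, so $P$ and $Q$ extend holomorphically to them. The identity $\d P\wedge\d Q=\omega$ holds near the circles, and hence everywhere. On the slice $t'=0$ of Step 1 it reads $\{P,Q\}=1$. But for $\kappa\geq2$ the bracket \eqref{bracket} vanishes at the origin.
\end{proof}

\subsection{Dressing transformations that change the curve}

The dressing of \cite{mmm} keeps the curve a sphere with the same number of punctures. Theorem \ref{dressing} removes this restriction.

\begin{pro}\label{sewing}
\begin{enumerate}
\item Every admissible curve, with any local parameters and any integers $\kappa_e\geq1$, occurs in a nodal solution.
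\item Take $r$ solutions with smooth curves of genera $g_1,\dots,g_r$. Choose $n$ disjoint pairs of points $(o_e,o'_e)$, other than punctures, whose identification connects these curves. Let $\psi_e$ be germs of canonical transformations between the twistor surfaces that send $o_e$ to $o'_e$ and make the two curves transversal. Then these choices determine a nodal solution of genus $g_1+\dots+g_r+n-r+1$ that has all the punctures. On the subspace where all the $s_e$ vanish, its normalized components are the $r$ given solutions.
\end{enumerate}
\end{pro}
\begin{proof}
1. Away from the nodes take a neighbourhood of the zero section of the cotangent bundle of $C$. Its symplectic form is $\d w\wedge\d\eta$ at the covector $\eta\,\d w$. At a node with branch coordinates $u,u'$, attach $Y_{\kappa_e}$ over two annuli by $(u,s)\mapsto s\,\d u/u$ and $(u',s)\mapsto-s\,\d u'/u'$. Both maps are canonical, so we obtain a twistor datum.

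2. Glue thin neighbourhoods of the curves by the $\psi_e$. At a crossing choose Darboux coordinates $(u,u')$ in which one curve is $u'=0$. The other is a graph $u=f(u')$, and the shear $u\mapsto u-f(u')$ gives the model $Y_1$. Each component has a puncture, so the union is admissible and Theorem \ref{dressing} applies. By \eqref{eps} all nodes persist where all the $s_e$ vanish. There each normalized component solves the string equations of its own datum, and uniqueness concludes the proof.
\end{proof}

\section{Collisions of punctures in genus zero}

\subsection{Classification of single-valued singularities}

Let $p^{(\mu)}(z,\bt)$ be the inverse of the Lax function $z_\mu$. We call a solution of \eqref{lax} \emph{uniformly univalent} if there is one $R$ such that, for all $\bt$, the maps $p^{(\mu)}$ are univalent on $R<|z|\leq\infty$ and have disjoint images. Any holomorphic solution with convergent Lax functions has this property near each of its points. The condition asks only that $R$ does not blow up at the singular set. It allows $v_i$ and $q_i-q_j$ to tend to zero in any manner.

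A family $\mathcal N$ of non-empty subsets of $\s$ is \emph{nested} if any two of its members are disjoint or one contains the other. We put $s_I:=\sum_{i\in I}t_{i0}$ and
\[
q_{ii}:=v_i,\qquad q_{ij}:=q_i-q_j\quad(i\neq j).
\]
The first step also applies to finitely-valued solutions.

\begin{lem}\label{orders}
Let $\tilde\T\to\T$ be a finite branched covering, with $\tilde\T$ normal and connected. Let $Z\subset\tilde\T$ be a proper analytic subset that contains the ramification. For a uniformly univalent solution on $\tilde\T\setminus Z$ the following holds.
\begin{enumerate}
\item The functions $q_i$, $v_i$, $p^{(0)}-z$ and $(p^{(i)}-q_i)/v_i$ extend holomorphically over $\tilde\T$.
\item Let $H$ be an irreducible component of $\{\prod q_{ij}=0\}$. There are a non-empty set $I\subset\s$ and an integer $k\geq1$ such that $q_{ij}$ has order $k$ along $H$ if $i,j\in I$, and order $0$ otherwise. The function $s_I$ is constant on $H$.
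\end{enumerate}
\end{lem}
\begin{proof}
We use the classical estimates for univalent functions \cite{duren}. By the area theorem, $p^{(0)}-z$ is bounded for $|z|\geq R'>R$, uniformly in $\bt$. The set omitted by $p^{(0)}$ lies in $|p|\leq2R$. Hence the $p^{(i)}$ are bounded, and so are $q_i$ and $v_i$. The growth theorem bounds $(p^{(i)}-q_i)/v_i$ for $|z|\geq R'$. Riemann's extension theorem gives 1.

The image of $p^{(i)}$ omits $q_j$, so Koebe's one-quarter theorem gives
\begin{equation}\label{koebe}
|v_i|\leq4R\,|q_i-q_j|.
\end{equation}
The function $f=p^{(\mu)}-q_i$ is univalent and has no zero in $R<|z|<\infty$. The same theorem gives $|f'/f|\leq4/R$ on $|z|=2R$. Since $\theta_{i0}=-\d f/f$, the functions $F_{\mu n,i0}$ with $n\geq1$ are bounded, and so they extend holomorphically.

By \eqref{logs} and the closedness of $\sum_BF_{i0,B}\d t_B$, the form $\sum_j\d\log q_{ij}\wedge\d t_{j0}$ is therefore holomorphic. Let $K_{ij}$ be the order of $q_{ij}$ along $H$. Taking the residue at a general point of $H$ we find
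\[
\sum_jK_{ij}\,\d t_{j0}\big|_H=0\qquad\text{for all }i.
\]
As $H$ covers a hypersurface of $\T$, the non-zero symmetric matrix $K$ has rank one. Thus $K_{ij}^2=K_{ii}K_{jj}$. By \eqref{koebe} we also have $0\leq K_{ij}\leq\min(K_{ii},K_{jj})$. Let $I=\{i:K_{ii}>0\}$. It follows that the $K_{ij}$ with $i,j\in I$ are all equal and that the others vanish. The displayed relation becomes $\d s_I|_H=0$.
\end{proof}

\begin{teh}\label{collisions}
Let $Z\subset\T$ be a proper analytic subset, and take a single-valued, uniformly univalent solution on $\T\setminus Z$. Then there are a unique nested family $\mathcal N$ and unique integers $\kappa_I\geq1$, $I\in\mathcal N$, such that near $\bt=0$
\begin{equation}\label{product}
q_{ij}=(\text{unit})\cdot\prod_{I\ni i,j}s_I^{\kappa_I},\qquad
\log\tau=\sum_{I\in\mathcal N}\frac{\kappa_I}{2}\,s_I^2\log s_I+(\text{holomorphic}).
\end{equation}
The solution extends to a nodal solution with one node, of exponent $\kappa_I$, for each $I\in\mathcal N$. It therefore solves the string equations of a twistor datum. Conversely, every pair $(\mathcal N,\kappa)$ occurs, for every $N$.
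\end{teh}
\begin{proof}
By Lemma \ref{orders}, the zeros of the $q_{ij}$ near the origin lie on hyperplanes $s_I=0$. So the first formula holds for a unique family $\mathcal N$ with unique weights.

\emph{The family is nested.} Otherwise there are $I,J\in\mathcal N$ and indices $i\in I\setminus J$, $j\in I\cap J$, $l\in J\setminus I$. Divide the identity $q_{ij}+q_{jl}+q_{li}=0$ by the factors of the sets that contain all three indices. The first two terms then vanish on the subspace $s_I=s_J=0$, so the third does too. Hence there is $L\in\mathcal N$, containing $l$ and $i$ but not $j$, such that $s_L$ is a combination of $s_I$ and $s_J$. The coefficients of $(t_{i0},t_{j0},t_{l0})$ in these three functions are $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$. These vectors are independent, which is a contradiction.

\emph{The nodal family.} Add to $\mathcal N$ a root $*$, regarded as containing all its members and all indices. Put $b_*=0$ and $\lambda_*=1$. For $I\in\mathcal N$ let $b_I$ be one of the $q_i$ with $i\in I$, and let $\lambda_I:=\prod_{J\in\mathcal N,\,J\supseteq I}s_J^{\kappa_J}$. To each vertex of this tree we attach a sphere with coordinate $p_I:=(p-b_I)/\lambda_I$. If $I'$ is the parent of $I$, then
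\[
(p_{I'}-c_I)\cdot\frac1{p_I}=s_I^{\kappa_I},\qquad c_I:=\frac{b_I-b_{I'}}{\lambda_{I'}},
\]
and $c_I$ is holomorphic by \eqref{product}. These equations are necks. They join the spheres into a family over $\T$ whose general fibre is the $p$-sphere.

The puncture $q_0$ lies at infinity on the root. The puncture $q_i$ lies on the sphere of the smallest $I$ that contains $i$, and near it
\[
p_I=\frac{q_i-b_I}{\lambda_I}+\frac{v_i}{\lambda_I}\cdot\frac{p^{(i)}(z_i)-q_i}{v_i}.
\]
Here $v_i/\lambda_I$ is a unit, and the last factor is holomorphic and equal to $w_i+O(w_i^2)$. So $w_i$ remains a local parameter at $\bt=0$.

Two finite special points on the sphere $I$ differ by some $q_{ij}/\lambda_I$, where $I$ is the smallest vertex that contains both $i$ and $j$. This is a unit, so the special points stay distinct. The root and all the leaves carry punctures, so $C_0$ is admissible. The Lax equations extend to $\T^\times$ by continuity. Thus we have a nodal solution with $s_e=\pm s_I$, and Theorems \ref{log} and \ref{undressing} apply.

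\emph{The converse.} Given $(\mathcal N,\kappa)$, take a tree of spheres of the above shape and apply Proposition \ref{sewing}. The resulting solution is uniformly univalent on $\T^\times$, because the disks $D_\mu$ are embedded and disjoint. Formulae \eqref{logs} and \eqref{FAB} give \eqref{product}.
\end{proof}

If $\mathcal N$ is empty the singularity is removable. If some $\kappa_I\geq2$, Corollary \ref{noplane} shows that no string equations in the plane, with data holomorphic near the contours, describe the solution around $\bt=0$.

\subsection{The Boyer--Finley--Benney variables: examples and branched collisions}

We take $N=1$ and write $x_i:=t_{i0}$, $y_i:=t_{i1}$, as in the Boyer--Finley--Benney system of \cite{mmm}.

\begin{itemize}
\item \emph{A collision of $M$ punctures.} Let $b_1,\dots,b_M$ be distinct non-zero constants, and let $s=\sum_ix_i$. On the sphere with coordinate $Q$ put
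\[
c(Q):=\sum_i\Big(\frac{x_i}{Q-b_i}+\frac{y_i}{(Q-b_i)^2}\Big),\qquad P:=c(Q)-\frac{s}{Q-x}.
\]
The pairs $(z_0,m_0)=(P,Q)$ and $(z_i,m_i)=\big((Q-b_i)^{-1},(Q-b_i)^2P\big)$ satisfy $m_\mu=T_\mu'(z_\mu)+O(z_\mu^{-2})$. They all give $\omega=\d P\wedge\d Q$, which is regular at $Q=\infty$ because $P=O(Q^{-2})$. So we have a solution, with $p=c(x)-s/(Q-x)$ and
\[
q_i=c(x)+\frac{s}{x-b_i},\qquad v_i=\frac{s}{(x-b_i)^2}.
\]
All the $q_i$ meet on $s=0$. Here $\mathcal N=\{\s\}$ and $\kappa_\s=1$.

\item \emph{Higher exponents.} Let $M=1$ and let $\kappa\geq2$ be rational. Define $a$ by
\[
x_1=a+(\kappa-1)\,xy_1a^{\kappa-1},
\]
and put $q_1=\kappa y_1a^{\kappa-1}$, $v_1=a^\kappa$ and $r=p-q_1$. Consider
\[
z_0=r\Big(1+\frac{y_1a^{\kappa-1}}{r}\Big)^{\kappa},\quad
z_1=\frac{a^\kappa}{r}\Big(1-\frac{xr}{a}\Big)^{\kappa},\quad
S=(a-xr)\Big(1+\frac{y_1a^{\kappa-1}}{r}\Big).
\]
Expanding, we find $S=-xz_0+x_1+O(z_0^{-1})$ and $S=y_1z_1+x_1+O(z_1^{-1})$. So $m_0=-S/z_0$ and $m_1=S/z_1$ have the required form. For small times the annulus $|y_1a^{\kappa-1}|<|r|<|a/x|$ is not empty, and on it $z_0z_1=S^\kappa$. Hence $\d z_0\wedge\d m_0=\d z_1\wedge\d m_1$, and we have a solution. It is uniformly univalent, because $z_0$ is close to $r$ and $1/z_1$ is close to $r/a^\kappa$ on fixed disks. It belongs to the symmetric class of \cite{nz}. For integer $\kappa$ the relation $z_0z_1=S^\kappa$ is the equation of $Y_\kappa$. For other $\kappa$ the solution branches along $x_1=0$.
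\end{itemize}

The second example shows that integrality of the exponents depends on single-valuedness. The position of the collisions does not, and the possible exponents can still be found.

\begin{pro}
For a finitely-valued solution as in Lemma \ref{orders}, every collision lies over a hyperplane $s_I=\text{const}$. At a general point of it, the functions $q_{ij}$ with $i,j\in I$ vanish like $(s_I-\text{const})^\kappa$. The set of exponents $\kappa$ that occur is exactly
\[
\{1\}\cup\big(\mathbb Q\cap[2,\infty)\big).
\]
\end{pro}
\begin{proof}
Let $H$, $I$ and $k$ be as in Lemma \ref{orders}. Put $s=s_I-s_I|_H$ and fix $i\in I$. At a general point of $H$ we can take as coordinates $s^{1/n}$, for some $n\geq 1$, and the times other than $x_i$. Then $\kappa=k/n$ and $v_i=s^\kappa U$, with $U$ a unit.

The hierarchy contains the Boyer--Finley equation $(v_i)_{x_ix_i}+(\log v_i)_{xy_i}=0$; see \cite{mmm}. Its second term equals $(\log U)_{xy_i}$, which is bounded. Its first term is $s^{\kappa-2}\big(\kappa(\kappa-1)U+O(s^{1/n})\big)$. Hence $\kappa=1$ or $\kappa\geq2$. The two examples realize all these values, with $N=1$.
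\end{proof}

\appendix
\section{Appendix: Deformations of a Cartier divisor}

Let $\mathcal X\to B$ be a flat map of Hausdorff complex spaces, with $B$ smooth. Let $C$ be a compact Cartier divisor in the central fibre, with normal bundle $N_C=\mathcal O(C)|_C$. By the theorems of Douady and Pourcin \cite{douady,pourcin}, the flat deformations of $C$ in the fibres of $\mathcal X$ have a universal family. Its base is a finite-dimensional germ $\mathcal D\to B$. We use the standard estimate
\begin{equation}\label{dim}
\dim\mathcal D\geq\dim B+h^0(C,N_C)-h^1(C,N_C).
\end{equation}
This is proved for Hilbert schemes in \cite[\S I.2]{kollar}. The proof involves only Artinian algebras, so it applies to $\mathcal D$, as we now recall.

Over such an algebra a deformation is given by local equations $f_\alpha$ with $f_\alpha=g_{\alpha\beta}f_\beta$, where the $g_{\alpha\beta}$ are units. Given a small extension with kernel $J$, lift all these functions arbitrarily. The differences $f_\alpha-g_{\alpha\beta}f_\beta$, restricted to $C$, form a cocycle with values in $N_C\otimes J$. The deformation extends if and only if the class of this cocycle vanishes, and the extensions then form a torsor under $H^0(C,N_C)\otimes J$. It follows that the completed local ring of $\mathcal D$ is a quotient of a power series ring over $\hat{\mathcal O}_B$ in $h^0$ variables by at most $h^1$ relations. This gives \eqref{dim}.

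\begin{thebibliography}{99}

\bibitem{amm} G. \'Alvarez, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Phase transitions in multi-cut matrix models and matched solutions of Whitham hierarchies}, J. Stat. Mech. (2010) P03023.

\bibitem{acg} E. Arbarello, M. Cornalba and P. A. Griffiths, \emph{Geometry of Algebraic Curves II}, Springer (2011).

\bibitem{cnst} W. Chaimanowong, P. Norbury, M. Swaddle and M. Tavakol, \emph{Airy structures and deformations of curves in surfaces}, arXiv:2012.00254.

\bibitem{douady} A. Douady, Ann. Inst. Fourier \textbf{16} (1966) 1.

\bibitem{dmt} M. Dunajski, L. J. Mason and P. Tod, J. Geom. Phys. \textbf{37} (2001) 63.

\bibitem{duren} P. L. Duren, \emph{Univalent Functions}, Springer (1983).

\bibitem{gkn} S. Grushevsky, I. Krichever and C. Norton, \emph{Real-normalized differentials: limits on stable curves}, Russian Math. Surveys \textbf{74} (2019) 265.

\bibitem{ho} J.-M. Hwang and K. Oguiso, \emph{Local structure of principally polarized stable Lagrangian fibrations}, arXiv:1007.2043.

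\bibitem{kkn} Yu. Klimov, A. Korzh and S. Natanzon, \emph{From 2D Toda hierarchy to conformal maps for domains of the Riemann sphere}, Amer. Math. Soc. Transl. (2) \textbf{212} (2004) 207.

\bibitem{kollar} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer (1996).

\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem{krichever} I. M. Krichever, Comm. Pure Appl. Math. \textbf{47} (1994) 437.

\bibitem{mmm} M. Ma\~nas, E. Medina and L. Mart\'{\i}nez Alonso, \emph{On the Whitham hierarchy: dressing scheme, string equations and additional symmetries}, J. Phys. A: Math. Gen. \textbf{39} (2006) 2349.

\bibitem{mmm2} L. Mart\'{\i}nez Alonso, E. Medina and M. Ma\~nas, J. Math. Phys. \textbf{47} (2006) 083512.

\bibitem{mo} M. Y. Mo, \emph{The twistor theory of Whitham hierarchy}, arXiv:nlin/0510013.

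\bibitem{nz} S. M. Natanzon and A. V. Zabrodin, \emph{Symmetric solutions to dispersionless 2D Toda hierarchy, Hurwitz numbers and conformal dynamics}, arXiv:1302.7288.

\bibitem{ogilvie} R. Ogilvie, \emph{Whitham deformations of nodal spectral curves of the sinh-Gordon equation}, arXiv:2610.40197.

\bibitem{pourcin} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{23} (1969) 451.

\bibitem{tt} K. Takasaki and T. Takebe, Rev. Math. Phys. \textbf{7} (1995) 743.

\bibitem{ttt} K. Takasaki, T. Takebe and L. P. Teo, \emph{Non-degenerate solutions of universal Whitham hierarchy}, arXiv:1003.5767.

\bibitem{wz} P. B. Wiegmann and A. Zabrodin, Comm. Math. Phys. \textbf{213} (2000) 523.

\end{thebibliography}
\end{document}
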